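\documentclass[a4paper]{amsart}
\usepackage{amssymb, enumitem}

\def\fdd{\stackrel{\textnormal{fdd}}{\Rightarrow}}
\def\d{\mathrm{d}}
\def\C{{\mathbb{C}}}
\def\E{{\mathbb{E}}}
\def\H{{\mathbb{H}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[1]
{\renewcommand\theinnerassumption{#1}\innerassumption}
{\endinnerassumption}
\newtheorem{innermain}{Theorem}
\newenvironment{maintheorem}[1]
{\renewcommand\theinnermain{#1}\innermain}
{\endinnermain}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

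\title[Bellman--Harris universality: a short proof]{A short proof of Bellman--Harris universality for Crump--Mode--Jagers forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schertzer and Simatos proved that, under two asymptotic independence conditions, a Crump--Mode--Jagers forest has the scaling limit of a Bellman--Harris forest: its spine process converges to a L\'evy snake, and its contour is obtained from its height by an independent time change. We give a short proof of this theorem in the general triangular setting. The proof rests on one covariance inequality for the ladder excursions of a random walk, which replaces both the path decompositions and the perturbation argument of the original proof.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and presentation of results}

\subsection{Crump--Mode--Jagers forests}

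A \emph{stick} $(V,\cP)$ consists of a life-length $V\in(0,\infty)$ and a finite point measure $\cP$ on $(0,V]$, whose atoms are the ages at childbearing. We list these atoms as $A_0(\cP)\le A_1(\cP)\le\cdots$.

Let $\omega_n=(V_n,\cP_n)$, $n\ge0$, be independent copies of a random stick $(V^*,\cP^*)$, and let $\xi_n$ and $\xi^*$ be the masses of $\cP_n$ and $\cP^*$. The associated Crump--Mode--Jagers (CMJ) forest is the one in which the $n$th individual in depth-first order has stick $\omega_n$. Roots are born at time $0$, and siblings are visited from the last born to the first born.

\subsection{Height, spine and contour}

Let $\cH(n)$ be the generation of individual $n$. For $0\le k<\cH(n)$, let $a_k(n)$ be the age at which her ancestor in generation $k$ gave birth to the next individual on the line leading to $n$. The \emph{spine} and the \emph{chronological height} of $n$ are
\[ \Pi(n)(x)=\sum_{k<\cH(n),\ k\le x}a_k(n)\quad(x\ge0)\qquad\text{and}\qquad \H(n)=\sum_{k<\cH(n)}a_k(n). \]
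Put $\cV(n)=V_0+\cdots+V_n$ and write $f^{-1}(t)=\inf\{s:f(s)>t\}$. A particle that climbs the sticks one after the other at unit speed is on stick $\cV^{-1}(t)$ at time $t$. The \emph{contour process} records the height $\C^\star(t)=\H(\cV^{-1}(t))$ of the foot of this stick. It also records the position of the particle on the stick, but this second coordinate is a function of $\cV$ alone and we leave it aside.

\subsection{Scaling and assumptions}

The Lukasiewicz path and its first weak ascending ladder time are
\[ S(n)=\sum_{j<n}(\xi_j-1)\qquad\text{and}\qquad T(1)=\inf\{n\ge1:S(n)\ge0\}. \]
Let $R(1)=A_{S(T(1))}(\cP_{T(1)-1})$ if $T(1)<\infty$, and $R(1)=0$ otherwise. Let $R$ be a random walk started from $0$ whose steps are distributed as $R(1)$.

The law of $(V^*,\cP^*)$ may depend on an integer $p\to\infty$, which we omit from $\P$ and $\E$. Given positive sequences $g_p,c_p,v_p\to0$, set
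\begin{gather*}
S_p(t)=\frac{S([pt])}{pg_p},\qquad \cH_p(t)=g_p\cH([pt]),\qquad \cV_p(t)=v_p\cV([pt]),\qquad R_p(x)=c_pR([x/g_p]),\\
\Pi_p(t)(x)=c_p\Pi([pt])(x/g_p),\qquad \H_p(t)=c_p\H([pt]),\qquad \C^\star_p(t)=c_p\C^\star(t/v_p).
\end{gather*}
Thus $\C^\star_p=\H_p\circ\cV_p^{-1}$. The symbol $\Rightarrow$ denotes weak convergence, in the Skorohod topology for a process and in the product topology for several. The symbol $\fdd$ denotes convergence of finite-dimensional distributions.

\begin{assumption}{G}\label{ass-G}
We have $\E(\xi^*)\le1$ and $S_p\Rightarrow S_\infty$, where $S_\infty$ is a spectrally positive L\'evy process of infinite variation, not drifting to $+\infty$, whose Laplace exponent $\psi$ satisfies $\int_1^\infty\d u/\psi(u)<\infty$. Moreover, for every $\delta>0$, the probability that $[pg_p]$ independent trees are all extinct at generation $[\delta/g_p]$ has a positive lower limit.
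\end{assumption}

\begin{assumption}{C1}\label{ass-C1}
$R_p\Rightarrow R_\infty$, a non-zero subordinator with Laplace exponent $\phi$.
\end{assumption}

\begin{assumption}{C2}\label{ass-C2}
$\cV_p\Rightarrow\cV_\infty$, a non-zero subordinator.
\end{assumption}

Assumption~\ref{ass-G} is the setting of Duquesne and Le Gall~\cite[Chapter~2]{DLG}. It forces $pg_p\to\infty$, because $S_\infty$ does not live on a lattice. The two asymptotic independence conditions are that, for all $\eps,\delta>0$,
\begin{gather}
\P\big(c_pR(1)\ge\eps\mid T(1)\ge\delta p\big)\to0, \tag{IC1}\label{IC1}\\
\P\big(\xi^*\ge\eps pg_p\mid v_pV^*\ge\delta\big)\to0. \tag{IC2}\label{IC2}
\end{gather}
A probability conditioned on a null event is read as $0$.

\subsection{Main result: the Bellman--Harris universality class}

We view $\Pi_p(t)$ as a path killed at $\cH_p(t)$, so that $\H_p(t)$ is its terminal value $|\Pi_p(t)|$. The space of killed paths and the $\psi/\phi$-snake are recalled in Section~\ref{sec:notation}. The following two theorems are due to Schertzer and Simatos~\cite[Theorems B$'$ and C$'$]{SS2}, whose lettering we keep.

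\begin{maintheorem}{B}\label{thm:height}
Assume~\ref{ass-G}, \ref{ass-C1} and~\eqref{IC1}. Then $\Pi_p\Rightarrow\Pi_\infty$, where $\Pi_\infty$ is the $\psi/\phi$-snake. Jointly with this convergence, $\H_p\fdd\H_\infty$, where $\H_\infty(t)=|\Pi_\infty(t)|$.
\end{maintheorem}

\begin{maintheorem}{C}\label{thm:contour}
Assume in addition~\ref{ass-C2} and~\eqref{IC2}. Then $c_p/v_p\to\infty$, and $(\Pi_p,\cV_p)\Rightarrow(\Pi_\infty,\cV_\infty)$ with $\Pi_\infty$ and $\cV_\infty$ independent. Jointly with this convergence,
\[ (\H_p,\C^\star_p)\fdd(\H_\infty,\H_\infty\circ\cV_\infty^{-1}), \]
where a countable set of times is excluded for $\C^\star_p$ if $\cV_\infty$ is a compound Poisson process.
\end{maintheorem}

The exclusion in the degenerate compound Poisson case cannot be avoided, since then $\cV_\infty^{-1}(0)>0$ while $\C^\star_p(0)=0$.

The non-triangular Theorems B and C of~\cite{SS2} are special cases. There the law of the sticks is fixed, $\E(\xi^*)=1$, and $\xi^*$, $R(1)$ and $V^*$ are attracted to stable laws with indices $\gamma\in(1,2]$, $\beta\in(0,1)$ and $\alpha\in(0,1)$. Our three assumptions then hold for suitable scaling sequences, the extinction condition being automatic~\cite[Theorem~2.3.2]{DLG}. Theorem~\ref{thm:height} also applies, with the same limit, to the Bellman--Harris forest in which an individual lives for a time distributed as $R(1)$ and has at her death an independent number of children distributed as $\xi^*$. This explains the name of the universality class.

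\subsection{Earlier work and idea of the proof}

The difficulty is that the ages along a spine are read from the same sticks as the genealogy and the life-lengths. Condition~\eqref{IC1} readily makes $R_\infty$ independent of the limiting ladder times, but one needs independence from the whole forest. Schertzer and Simatos obtain this for Theorem~\ref{thm:height} by an induction over shifted ladder processes, based on path decompositions of $S_\infty$~\cite[Section~7]{SS2}. For Theorem~\ref{thm:contour} they use a separate argument, in which the long sticks are resampled~\cite[Section~5]{SS2}. That argument is written out when the ladder height process has no drift, and is outlined in the remaining case, which includes Brownian limits. We know of no other proof. Other discrete snakes whose displacements may depend on the genealogy are studied in~\cite{ADGM,DR,Marckert}, in regimes where the limiting motion along a lineage is Brownian.

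We prove directly, before passing to the limit, that $R_p$ decouples from the pair $(S_p,\cV_p)$. The Fourier transform of this pair involves a product over sticks, and the Laplace transform of $R_p$ involves a product over ladder excursions. We compute the covariance of the two products by revealing the excursions one at a time. The first $\delta p$ steps of the excursions account for little time, so they contribute little by the Cauchy--Schwarz inequality. Later steps occur only in long excursions, and by~\eqref{IC1} these carry negligible ages. This one estimate serves for both theorems and for every $\psi$. It requires no convergence of ladder times or heights and no excursion theory for $S_\infty$.

Apart from textbook facts, we rely only on~\cite{DLG}, for the convergence of the genealogy and the existence of the snake, as does~\cite{SS2}. No result of~\cite{SS1,SS2} is assumed. In particular, the general tightness result~\cite[Theorem~A]{SS2} is neither used nor reproved.

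We do borrow several ideas, and give their proofs. The description of the spine by time reversal (Lemma~\ref{lemma:spine}) comes from~\cite{LGLJ,SS1}. The modulus bound~\eqref{eq:modulus} and the reversal at a random index in Lemma~\ref{lemma:tip} come from~\cite[Section~3.4]{SS2}, and the snake is recognized by cutting and pasting spines as in~\cite[Section~4]{SS2}. Finally, deducing independence from the near orthogonality of two martingales is a classical method; see Knight's theorem and its asymptotic version in~\cite[Chapters~V and~XIII]{RY}.

\section{Notation and set-up}\label{sec:notation}

\subsection{Paths}

Let $D$ be the set of non-decreasing c\`adl\`ag functions $f:\R_+\to\R_+$ with the Skorohod topology, and set $f(x)=0$ for $x<0$. For $f,g\in D$ with $g(0)=0$, define concatenation at $b\ge0$ and reversal at $h\ge0$ by
\[ [f,g]_b(x)=f(x\wedge b)+g(x-b)\qquad\text{and}\qquad \cL_hg(x)=g(h)-g((h-x)-),\qquad x\ge0. \]

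Let $\cW$ be the set of c\`adl\`ag paths $w:[0,\zeta)\to\R$ with life-time $\zeta\in[0,\infty)$. All the paths that we meet are non-negative and non-decreasing. For those we put $|w|=w(\zeta-)$, with $|w|=0$ if $\zeta=0$. As in~\cite{DLG,SS2}, $\cW$ carries the separable metric
\[ d(w,w')=|\zeta-\zeta'|+\int_0^{\zeta\wedge\zeta'}\big(d_u(w,w')\wedge1\big)\,\d u, \]
where $d_u$ is the Skorohod distance between the restrictions to $[0,u]$. We use four standard facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $f_p\to f$ in $D$ and $\zeta_p\to\zeta$, then $f_p$ killed at $\zeta_p$ converges in $\cW$ to $f$ killed at $\zeta$. Indeed, $d_u(f_p,f)\to0$ at every continuity point $u$ of $f$.
\item\label{P2} If non-decreasing paths $w_p$ converge to $w$ in $\cW$, and $x_p\to x\in(0,\zeta)$ with $w$ continuous at $x$, then $w_p(x_p)\to w(x)$. Indeed, $|w_p(u)-w(u)|\le d_u(w_p,w)$ gives convergence in measure, and the paths are monotone.
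\item\label{P3} If $f_p\to f$ in $D$ with $f_p(0)=0$, and $h_p\to h$ with $f$ continuous at $h$, then $\cL_{h_p}f_p\to\cL_hf$ in $D$. For $h=0$ the convergence is uniform. For $h>0$, choose Skorohod time changes $\lambda_p$ with $\lambda_p(h)=h_p$, and use $x\mapsto h_p-\lambda_p(h-x)$ for the reversed paths.
\item\label{P4} If $\Gamma$ is a subordinator and $h$ is fixed, then $\cL_h\Gamma$ is distributed as $\Gamma(\cdot\wedge h)$.
\end{enumerate}

\subsection{Lukasiewicz path and ladder excursions}

Write $I(n)=-\min_{j\le n}S(j)$. Let $0=T(0),T(1),T(2),\ldots$ be the successive weak ascending ladder times of $S$, equal to $\infty$ once there are no more. They cut the sequence of sticks into \emph{excursions}
\[ e_k=\big(\omega_j,\ T(k-1)\le j<T(k)\big). \]
If one excursion is infinite, we continue the list with independent copies of $e_1$. By the strong Markov property, $(e_k,k\ge1)$ is i.i.d.\ in all cases. Let $\tau_k\le\infty$ be the length of $e_k$, and let its \emph{mark} $r_k$ be computed from $e_k$ as $R(1)$ is from $e_1$. From now on, $R(k)=r_1+\cdots+r_k$.

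\begin{remark}
In~\cite{SS2} the walk $R$ is frozen when the ladder times run out, which happens only if $\E(\xi^*)<1$. If the rescaled frozen walk converges to a non-zero subordinator, then the rescaled freezing time tends to infinity in probability. Hence the assumption made there implies~\ref{ass-C1}.
\end{remark}

\subsection{Spine process}

For $0\le s<t$, let $R_p^{s,t}$ be the process $R_p$ built from the reversed block $\omega_{[pt]-1},\ldots,\omega_{[ps]}$ followed by fresh independent sticks. The auxiliary randomness is taken independent for different pairs $(s,t)$. Each $R_p^{s,t}$ is distributed as $R_p$.

\begin{lemma}\label{lemma:spine}
Let $0\le s<t$, $h=\cH_p(t)$ and $b=\min_{[s,t]}\cH_p$. Then:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Pi_p(t)=\cL_hR_p^{0,t}$;
\item $R_p^{0,t}=R_p^{s,t}$ on $[0,h-b]$;
\item $\Pi_p(t)=\Pi_p(s)$ on $[0,b-g_p)$.
\end{enumerate}
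\end{lemma}

\begin{proof}
Let $m=[ps]$ and $n=[pt]$. The subtrees of the children of an individual $j$ are explored during the $\xi_j$ successive first passages of $S$ one unit down, starting from $S(j+1)=S(j)+\xi_j-1$. Hence $j<n$ is an ancestor of $n$ if and only if
\begin{equation}\label{eq:ancestor}
z:=\min_{j<i\le n}S(i)-S(j)\ge0.
\end{equation}
In that case exactly $z$ children of $j$ come after $n$, so the line of $n$ passes through the child born at age $A_z(\cP_j)$.

The reversed sequence $\omega_{n-1},\ldots,\omega_0$ has Lukasiewicz path $i\mapsto S(n)-S(n-i)$. For this path, \eqref{eq:ancestor} says that $n-j$ is a ladder time with overshoot $z$, and the excursion ending there has last stick $\omega_j$. The first $\cH(n)$ marks are therefore $a_{\cH(n)-1}(n),\ldots,a_0(n)$, which is (i).

The individual of generation $k\le\cH(n)$ on the line of $n$ is the last $j\le n$ with $\cH(j)\le k$. If $k\ge b/g_p$, she lies in $[m,n]$, which gives (ii). If $k<b/g_p$, she is also an ancestor of $m$. Thus $a_k(m)=a_k(n)$ whenever $k+1<b/g_p$, which gives (iii).
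\end{proof}

\subsection{The $\psi/\phi$-snake}\label{sub:snake}

Let $\cH_\infty$ be the height process of $S_\infty$. It is a measurable function of $S_\infty$, it is continuous, it starts from $0$, and $\cH_\infty(t)>0$ almost surely for each $t>0$~\cite[Section~1.2 and Theorem~1.4.3]{DLG}.

\begin{theorem}[{Duquesne and Le Gall~\cite[Corollary~2.5.1]{DLG}}]\label{thm:DLG}
Under Assumption~\ref{ass-G}, $(S_p,\cH_p)\Rightarrow(S_\infty,\cH_\infty)$.
\end{theorem}

The $\psi/\phi$-snake~\cite[Section~4.1]{DLG} is the continuous $\cW$-valued process $\Pi_\infty$ with the following conditional law given $\cH_\infty$. For $0=t_0<\cdots<t_m$, put $h_i=\cH_\infty(t_i)$ and $b_i=\min_{[t_{i-1},t_i]}\cH_\infty$. Let $\Gamma_1,\ldots,\Gamma_m$ be independent subordinators with Laplace exponent $\phi$, and set
\begin{equation}\label{eq:snake}
W_0=0,\qquad W_i=\big[W_{i-1},\ \Gamma_i(\cdot\wedge(h_i-b_i))\big]_{b_i}.
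\end{equation}
Then the paths $\Pi_\infty(t_i)$ are jointly distributed as the paths $W_i$ killed at $h_i$.

\section{Convergence of the height process}\label{sec:height}

In this section we assume~\ref{ass-G}, \ref{ass-C1} and~\eqref{IC1}. To prepare for Theorem~\ref{thm:contour}, we let $X_p$ stand for either $S_p$ or $(S_p,\cV_p)$. In the second case we suppose that $X_p$ converges weakly. In both cases the limit $X_\infty$ is a L\'evy process. The following decoupling result is the core of the paper and is proved in Section~\ref{sec:key}.

\begin{prop}\label{prop:key}
For $0=t_0<\cdots<t_m$,
\[ \big(X_p,R_p^{t_0,t_1},\ldots,R_p^{t_{m-1},t_m}\big)\Rightarrow(X_\infty,\Gamma_1,\ldots,\Gamma_m), \]
where the $m+1$ limits are independent and each $\Gamma_i$ is distributed as $R_\infty$.
\end{prop}

We first deduce the convergence of the spines, and then that of their terminal values.

\begin{prop}\label{prop:spine}
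We have $(X_p,\Pi_p)\Rightarrow(X_\infty,\Pi_\infty)$, where the conditional law of $\Pi_\infty$ given $X_\infty$ is the one described by~\eqref{eq:snake}.
\end{prop}

\begin{proof}
\textit{Step 1: finitely many times.} Fix $0=t_0<\cdots<t_m$ and define $h_i$ and $b_i$ as in Section~\ref{sub:snake}. Each of $X_p$, $\cH_p$, $R_p^{0,t_i}$ and $R_p^{t_{i-1},t_i}$ converges weakly, so they are jointly tight. Take a convergent subsequence. By Skorohod's representation theorem we may assume that they converge almost surely, to $X_\infty$, $\cH_\infty$, $U_i$ and $\Gamma_i$.

By Theorem~\ref{thm:DLG}, the $h_i$ and $b_i$ are functions of $X_\infty$. By Proposition~\ref{prop:key}, $X_\infty,\Gamma_1,\ldots,\Gamma_m$ are independent. The same proposition, applied to the single block $[0,t_i]$, shows that $U_i$ is independent of $X_\infty$. Hence $U_i$ and $\Gamma_i$ are almost surely continuous at any given time that is a function of $X_\infty$. By Lemma~\ref{lemma:spine}(i) and~\ref{P3},
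\[ \Pi_p(t_i)\to W_i:=\cL_{h_i}U_i\quad\text{in } D. \]
Moreover, $W_i$ vanishes at $0$ and is continuous at each of $b_1,\ldots,b_m$. Set $W_0=0$.

Letting $p\to\infty$ in Lemma~\ref{lemma:spine}(ii) and~(iii) gives
\[ U_i=\Gamma_i\ \text{ on }[0,h_i-b_i]\qquad\text{and}\qquad W_i=W_{i-1}\ \text{ on }[0,b_i], \]
the right endpoints being included by the continuity just noted. The first identity yields $W_i(b_i+x)-W_i(b_i)=\cL_{h_i-b_i}\Gamma_i(x)$ for $x\ge0$. With the second, we get
\[ W_i=\big[W_{i-1},\ \cL_{h_i-b_i}\Gamma_i\big]_{b_i}. \]
By~\ref{P4}, the law of $(W_i)$ given $X_\infty$ is that of~\eqref{eq:snake}, whatever the subsequence. By~\ref{P1}, $(X_p,\Pi_p(t_1),\ldots,\Pi_p(t_m))$ therefore has the announced limit.

\smallskip
\noindent\textit{Step 2: functional convergence.} Lemma~\ref{lemma:spine}(iii) and the definition of $d$ give
\begin{equation}\label{eq:modulus}
d\big(\Pi_p(s),\Pi_p(t)\big)\le\max_{[s,t]}\cH_p-\min_{[s,t]}\cH_p+g_p,\qquad s<t.
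\end{equation}
For $\eta>0$ and $p\le\infty$, let $\Pi_p^\eta(t)=\Pi_p(\eta[t/\eta])$. By Step~1, $(X_p,\Pi_p^\eta)\Rightarrow(X_\infty,\Pi_\infty^\eta)$. By continuity, $\Pi_\infty^\eta\to\Pi_\infty$ locally uniformly as $\eta\to0$. Since $\cH_p$ has a continuous limit, \eqref{eq:modulus} shows that the uniform distance between $\Pi_p^\eta$ and $\Pi_p$ on any compact interval tends to $0$ in probability as $p\to\infty$ and then $\eta\to0$. The usual approximation theorem~\cite[Theorem~3.2]{Billingsley} concludes the proof.
\end{proof}

The map $w\mapsto|w|$ is not continuous on $\cW$, so we must check that no mass concentrates at the tip of the spine. Call a finite random index $\nu$ \emph{reversible} if, for each $n$, the event $\{\nu=n\}$ is unchanged when $\omega_0,\ldots,\omega_{n-1}$ are put in reverse order.

\begin{lemma}\label{lemma:tip}
Let $\sigma_p=\nu_p/p$, where $\nu_p$ is a reversible index and a function of $X_p$. Realize the convergence of Proposition~\ref{prop:spine} almost surely. If $\sigma_p$ converges almost surely to a finite function $\sigma$ of $X_\infty$, then $\H_p(\sigma_p)\to\H_\infty(\sigma)$ in probability.
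\end{lemma}

\begin{proof}
Since $\Pi_\infty$ is continuous, $w_p:=\Pi_p(\sigma_p)$ converges to $w:=\Pi_\infty(\sigma)$. Given $X_\infty$, the path $w$ is a subordinator killed at the fixed time $\cH_\infty(\sigma)$. For a path $w'$ with life-time $\zeta$, let $\ell_\eta(w')=w'(\zeta-\eta)$ if $\zeta>\eta$, and $\ell_\eta(w')=0$ otherwise. By~\ref{P2}, $\ell_\eta(w_p)\to\ell_\eta(w)$ almost surely, provided that $\eta>0$ is not an atom of the law of $\cH_\infty(\sigma)$. Also $\ell_\eta(w)\to|w|<\infty$ as $\eta\to0$.

It remains to bound $|w_p|-\ell_\eta(w_p)$, whose law can be computed on the original space. Reversing the first $\nu_p$ sticks preserves the law of the sequence $(\omega_n)$, as one sees by summing over the values of $\nu_p$. By Lemma~\ref{lemma:spine}(i), $|w_p|-\ell_\eta(w_p)$ is at most the value of $R_p(\eta)$ for the sequence so obtained. Hence, for $\eps>0$,
\[ \limsup_{p\to\infty}\P\big(|w_p|-\ell_\eta(w_p)\ge\eps\big)\le\P(R_\infty(\eta)\ge\eps), \]
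which tends to $0$ with $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Apply Proposition~\ref{prop:spine} with $X_p=S_p$, and Lemma~\ref{lemma:tip} with the deterministic indices $\nu_p=[pt]$.
\end{proof}

\section{Convergence of the contour process}\label{sec:contour}

We now prove Theorem~\ref{thm:contour}. Take $X_p=(S_p,\cV_p)$ and write
\begin{equation}\label{eq:Delta}
\Delta_j=\Big(\frac{\xi_j-1}{pg_p},\ v_pV_j\Big).
\end{equation}
We use the following classical fact~\cite[Chapter~15]{Kallenberg}. If the sum of $p$ independent copies of a random vector $Z_p$ converges weakly, then the limit is infinitely divisible, $p\P(|Z_p|\ge\eps)$ is bounded for each $\eps>0$, and $p\P(Z_p\in\cdot)$ converges vaguely away from $0$ to the L\'evy measure of the limit. In particular $p\P(\xi^*\ge\eps pg_p)$ and $p\P(v_pV^*\ge\delta)$ are bounded, so~\eqref{IC2} gives
\begin{equation}\label{eq:no-common}
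p\,\P(\xi^*\ge\eps pg_p,\ v_pV^*\ge\delta)\to0\qquad\text{for all }\eps,\delta>0.
\end{equation}

\subsection{Step 1: independence of $\Pi_\infty$ and $\cV_\infty$}

The sequence $(X_p)$ is tight, and any accumulation point is a bivariate L\'evy process. Its L\'evy measure is a limit of $p\P(\Delta_0\in\cdot)$, so by~\eqref{eq:no-common} it is carried by the two axes. Its Gaussian covariance matrix is diagonal, because $\cV_\infty$ has no Gaussian part. By the L\'evy--Khintchine formula, its coordinates are independent.

Thus $X_p\Rightarrow(S_\infty,\cV_\infty)$ with $S_\infty$ and $\cV_\infty$ independent, and Proposition~\ref{prop:spine} applies. It shows that the conditional law of $\Pi_\infty$ given $(S_\infty,\cV_\infty)$ depends only on $S_\infty$. Hence $(S_\infty,\Pi_\infty)$ is independent of $\cV_\infty$.

\subsection{Step 2: the time change}

The index $\nu_p=p\cV_p^{-1}(t)$ is reversible, since
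\[ \{\nu_p=n\}=\{V_0+\cdots+V_{n-1}\le t/v_p<V_0+\cdots+V_n\}. \]
When $\cV_p\to\cV_\infty$, we have $\cV_p^{-1}(t)\to\cV_\infty^{-1}(t)$ unless $\cV_\infty$ spends a positive time at level $t$. This never happens if $\cV_\infty$ is strictly increasing. Otherwise $\cV_\infty$ is compound Poisson, and it has positive probability for only countably many $t$. For every other $t$, Lemma~\ref{lemma:tip} gives $\C^\star_p(t)\to\H_\infty(\cV_\infty^{-1}(t))$. It also gives $\H_p(t)\to\H_\infty(t)$ for all $t$. These convergences hold in probability on one space, so they hold jointly.

\subsection{Step 3: $c_p/v_p\to\infty$}

The height $\H(p)$ is at most the sum of the life-lengths of the ancestors of $p$. By~\eqref{eq:ancestor}, $j<p$ is such an ancestor if and only if $\xi_j>S(j+1)-\min_{j<i\le p}S(i)$. The right-hand side is independent of $\omega_j$ and distributed as $I(p-1-j)$. With $Y=1\wedge v_pV^*$, we get for every $\eps>0$
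\[ \E\big(1\wedge v_p\H(p)\big)\le p\,\E(Y;\xi^*\ge\eps pg_p)+p\,\E(Y)\cdot\frac1p\sum_{n<p}\P\big(I(n)\le\eps pg_p\big). \]
For every $\delta>0$, the first term is at most $\delta p\P(\xi^*\ge\eps pg_p)+o(1)$ by~\eqref{eq:no-common}, so it tends to $0$. In the second term, $p\E(Y)\le2p\E(1-e^{-v_pV^*})$ is bounded by Assumption~\ref{ass-C2}. The upper limit of the average is at most $\int_0^1\P(\inf_{[0,t]}S_\infty\ge-\eps)\,\d t$. This tends to $0$ with $\eps$, because $S_\infty$ immediately takes negative values~\cite[Theorem~VII.1]{Bertoin}.

Thus $v_p\H(p)\to0$ in probability. On the other hand $c_p\H(p)\Rightarrow\H_\infty(1)$. This limit is the value of a non-zero subordinator at the independent time $\cH_\infty(1)>0$, so it is positive with positive probability. Hence $c_p/v_p$ has no bounded subsequence, and Theorem~\ref{thm:contour} is proved.\qed

\section{Application: finite variance}

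We recover the main example of Schertzer and Simatos~\cite[Theorem~D]{SS2}, using the same truncation as in their Section~6.1. Nothing else depends on this section.

\begin{maintheorem}{D}
Suppose that the law of the sticks is fixed, that $\E(\xi^*)=1$ and $0<\Var(\xi^*)<\infty$, and that $g_p$ is a constant multiple of $p^{-1/2}$. If~\ref{ass-C1} holds, then so does~\eqref{IC1}. If~\ref{ass-C2} holds with $\cV_\infty$ stable of index $\alpha\in(0,1)$, then so does~\eqref{IC2}.
\end{maintheorem}

\begin{proof}
The second claim holds because $p\P(\xi^*\ge\eps pg_p)\to0$, while $p\P(v_pV^*\ge\delta)$ has a positive limit.

For the first, let $J=-S(T(1)-1)$ and let $\varrho_x$ be the hitting time of $-x$ by $S$. Time reversal gives $\P(T(1)>n,S(n)=-x)=\P(\varrho_x=n)$. Hence $\P(J=x)=\P(\xi^*>x)$, so that $\E(J)<\infty$. Moreover, given $J=x$, the variable $T(1)-1$ is distributed as $\varrho_x$ and is independent of $R(1)$. With $q=[\eta\sqrt p]$,
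\[ \P\big(c_pR(1)\ge\eps,\ T(1)\ge\delta p\big)\le\P(J>q)+\P(c_pR(1)\ge\eps)\,\P(\varrho_q+1\ge\delta p). \]
Here $\P(J>q)=o(p^{-1/2})$, and $\P(c_pR(1)\ge\eps)=O(p^{-1/2})$ by~\ref{ass-C1}. By Donsker's theorem, the last factor vanishes as $p\to\infty$ and then $\eta\to0$. So the left-hand side is $o(p^{-1/2})$, whereas $\P(T(1)\ge\delta p)$ is of order $p^{-1/2}$~\cite[Section~XII.7]{Feller}.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

\subsection{A covariance inequality}

The first lemma holds for any law of the sticks. For a complex random variable $Z$ we write $\Var(Z)=\E|Z-\E Z|^2$.

\begin{lemma}\label{lemma:cov}
Consider two finite products
\[ F=\prod_jf_j(\omega_j)\qquad\text{and}\qquad G=\prod_{k=1}^\kappa u_k(e_k). \]
Suppose that the $f_j$ are complex-valued with $|f_j|\le1$ and $\Var(f_j(\omega_j))\le a$, and that $1-y\le u_k\le1$ for some function $y$ with values in $[0,1]$. Put $\bar y=\E(y(e_1))$. Then for every integer $n\ge1$,
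\[ \big|\E(FG)-\E(F)\E(G)\big|\le\kappa\sqrt{a\,\bar y\,\E(T(1)\wedge n)}+2\kappa\,\E\big(y(e_1)+\bar y\,;\,T(1)\ge n\big). \]
\end{lemma}

\begin{proof}
Let $\cG_k=\sigma(e_1,\ldots,e_k)$, and consider the martingales
\[ N_j=\E(F\mid\omega_0,\ldots,\omega_{j-1})\qquad\text{and}\qquad M_k=\E(G\mid\cG_k), \]
with $N_\infty=F$. Both are bounded by $1$. Each is obtained by replacing the factors not yet revealed by their means, so that
\[ |N_{j+1}-N_j|\le|f_j(\omega_j)-\E f_j(\omega_j)|\qquad\text{and}\qquad|M_k-M_{k-1}|\le|u_k(e_k)-\E u_k(e_k)|. \]
Since $0\le1-u_k\le y\le1$, the second bound gives
\begin{equation}\label{eq:M}
|M_k-M_{k-1}|\le y(e_k)+\bar y\qquad\text{and}\qquad\E|M_k-M_{k-1}|^2\le\bar y.
\end{equation}

We have $\E(F\mid\cG_k)=N_{T(k)}$. On $\{T(k)<\infty\}$ this is the strong Markov property, and on $\{T(k)=\infty\}$ both sides equal $F$. By orthogonality of martingale increments in the filtration $(\cG_k)$,
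\begin{equation}\label{eq:cov}
\E(FG)-\E(F)\E(G)=\sum_{k=1}^\kappa\E\big[(N_{T(k)}-N_{T(k-1)})(M_k-M_{k-1})\big].
\end{equation}

Split the increment of $N$ at the stopping time $T'(k)=T(k)\wedge(T(k-1)+n)$. The event $\{T(k-1)\le j<T'(k)\}$ depends only on $\omega_0,\ldots,\omega_{j-1}$, and so it is independent of $\omega_j$. Therefore
\[ \E|N_{T'(k)}-N_{T(k-1)}|^2=\sum_j\E\big(|N_{j+1}-N_j|^2\,;\,T(k-1)\le j<T'(k)\big)\le a\,\E(T(1)\wedge n). \]
By~\eqref{eq:M} and the Cauchy--Schwarz inequality, this part of the increment contributes at most $\sqrt{a\,\bar y\,\E(T(1)\wedge n)}$ to the $k$th term of~\eqref{eq:cov}.

The other part, $N_{T(k)}-N_{T'(k)}$, is bounded by $2$ and vanishes unless $\tau_k\ge n$. By~\eqref{eq:M} it contributes at most $2\E(y(e_k)+\bar y;\tau_k\ge n)$. Since $e_k$ is distributed as $e_1$, summing over $k$ gives the result.
\end{proof}

\subsection{The truncated ladder time}

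\begin{lemma}\label{lemma:T}
Assume~\ref{ass-G}. For every $\eta>0$ there is $\delta>0$ such that, for all large $p$,
\[ \E\big(T(1)\wedge\lceil\delta p\rceil\big)\le3\eta\,pg_p\qquad\text{and}\qquad\P(T(1)\ge\delta p)\le\frac{3\eta}\delta\,g_p. \]
\end{lemma}

\begin{proof}
Choose $\delta$ with $\P(\inf_{[0,\delta]}S_\infty>-\eta)>1/2$, and put $n=\lceil\delta p\rceil$ and $q=\lceil\eta pg_p\rceil$. For large $p$ we have $\P(I(n-1)\ge q)\le1/2$. As $S$ moves down by unit steps, the strong Markov property gives $\P(I(n-1)\ge kq)\le2^{-k}$.

By time reversal, $\P(T(1)>j)$ is the probability that $S(j)<S(i)$ for all $i<j$. There are exactly $1+I(n-1)$ such times $j$ in $\{0,\ldots,n-1\}$. Hence
\[ \E(T(1)\wedge n)=1+\E(I(n-1))=\sum_{i\ge0}\P(I(n-1)\ge i)\le q\sum_{k\ge0}2^{-k}=2q. \]
This gives the first bound, because $pg_p\to\infty$. The second follows from Markov's inequality.
\end{proof}

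\subsection{Proof of Proposition~\ref{prop:key}}

Each of the $m+1$ processes converges weakly to the stated marginal. It is thus enough to show that the joint Fourier--Laplace transforms of their finite-dimensional distributions factorize in the limit. We treat $X_p=(S_p,\cV_p)$; for $X_p=S_p$, drop the second coordinate. Let
\[ F=\exp\Big(\mathrm i\sum_l\alpha_l\cdot X_p(s_l)\Big)\qquad\text{and}\qquad G_i=\exp\Big(-\sum_l\beta_{i,l}\,R_p^{t_{i-1},t_i}(x_l)\Big), \]
where the sums are finite, $\alpha_l\in\R^2$ and $s_l,x_l,\beta_{i,l}\ge0$. We must prove that
\begin{equation}\label{eq:goal}
\E(FG_1\cdots G_m)-\E(F)\E(G_1)\cdots\E(G_m)\to0.
\end{equation}

\noindent\textit{Step 1: reduction to one block.} With the notation~\eqref{eq:Delta}, $F$ is a finite product $\prod_je^{\mathrm i\theta_j\cdot\Delta_j}$, where the $\theta_j$ lie in a finite set that does not depend on $p$. Let $F_i$ be the product of the factors with $[pt_{i-1}]\le j<[pt_i]$, and let $F_0$ be the product of the remaining ones. Then $F_0,(F_1,G_1),\ldots,(F_m,G_m)$ are independent and bounded by $1$. So~\eqref{eq:goal} follows once we show that $\E(F_iG_i)-\E(F_i)\E(G_i)\to0$ for each $i\ge1$.

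\smallskip
\noindent\textit{Step 2: one block.} We apply Lemma~\ref{lemma:cov} to the sequence of sticks that defines $R_p^{t_{i-1},t_i}$, that is, to the reversed block followed by fresh sticks. Reversal only permutes the factors of $F_i$. In terms of the marks $r_k$ of this sequence,
\[ G_i=\prod_{k\le K/g_p}e^{-\lambda_kc_pr_k}\qquad\text{with }0\le\lambda_k\le K, \]
for a constant $K$ that does not depend on $p$. So we can take $\kappa=[K/g_p]$ and $y(e_1)=1-e^{-Kc_pr_1}$. For each $\theta$,
\[ \big(1-\Var(e^{\mathrm i\theta\cdot\Delta_0})\big)^p=\big|\E e^{\mathrm i\theta\cdot\Delta_0}\big|^{2p}\to\big|\E e^{\mathrm i\theta\cdot X_\infty(1)}\big|^2>0, \]
since an infinitely divisible characteristic function has no zero. Similarly, $(1-\bar y)^{[1/g_p]}\to e^{-\phi(K)}>0$. Hence there is a constant $C$ such that $\bar y\le Cg_p$ and we can take $a=C/p$.

Fix $\eta>0$, take $\delta$ from Lemma~\ref{lemma:T}, and let $n=\lceil\delta p\rceil$. For large $p$, Lemmas~\ref{lemma:cov} and~\ref{lemma:T} give
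\[ \big|\E(F_iG_i)-\E(F_i)\E(G_i)\big|\le KC\sqrt{3\eta}+\frac{6K\eta}\delta\Big(\E\big(1-e^{-Kc_pR(1)}\,\big|\,T(1)\ge\delta p\big)+Cg_p\Big). \]
By~\eqref{IC1}, the last term tends to $0$ as $p\to\infty$. Letting $\eta\to0$ completes the proof.\qed

\end{document}
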